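\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spann}{span}
\newcommand{\bq}{/\!\!/}
\newcommand{\mf}{\mathfrak}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Even-Dimensional Biquotients of Simple Lie Groups\\ with Positive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A biquotient $M=G\bq U$ is the orbit space of a free action of a group $U\subset G\times G$ on a compact Lie group $G$ by left and right translations. We consider the metrics on $M$ induced by arbitrary left-invariant metrics on $G$ and give sufficient conditions for the existence of a plane of non-positive curvature. We use them to classify the positively curved even-dimensional biquotients of simple groups. Such a manifold is covered by a compact rank one symmetric space, by a Wallach flag manifold, or by the Eschenburg flag manifold $SU(3)\bq T^2$. Eschenburg proved this in 1984 for metrics which are right-invariant under a maximal torus, and we remove that assumption. The same list is obtained for the metrics given by Wilking's doubling construction, with the possible exception of four quotients of $Sp(3)$.
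\end{abstract}

\section{Introduction}

Let $G$ be a compact Lie group and $U\subset G\times G$ a closed subgroup which acts freely on $G$ by $(u_L,u_R)\cdot g=u_Lgu_R^{-1}$. The orbit space $M=G\bq U$ is called a {\bf biquotient}. Every left-invariant metric on $G$ which is preserved by $U$ descends to a Riemannian metric on $M$, which we call a {\bf quotient metric}. If $U$ acts only on the right, we get the homogeneous spaces with their invariant metrics.

Homogeneous spaces of positive sectional curvature were classified by M.~Berger~\cite{Be}, N.~Wallach~\cite{Wa} and L.~B\'erard-Bergery~\cite{BB}; see B.~Wilking and W.~Ziller~\cite{WZ} for a complete modern proof. The simply connected examples of even dimension are the compact rank one symmetric spaces and the Wallach flag manifolds
\[
W^6=SU(3)/T^2,\qquad W^{12}=Sp(3)/Sp(1)^3,\qquad W^{24}=F_4/Spin(8).
\]
The first inhomogeneous examples were the biquotients found by J.-H.~Eschenburg~\cite{E1,E2} and Ya.V.~Bazaikin~\cite{Ba}. One of them, the Eschenburg flag manifold $E^6=SU(3)\bq T^2$, has even dimension.

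In \cite{E2}, Eschenburg started the classification of positively curved biquotients. A left-invariant metric is called {\bf torus invariant} if it is also right-invariant under a maximal torus of $G$. He proved that the manifolds above exhaust the even-dimensional biquotients of simple groups on which a torus invariant metric induces positive curvature. Partial results in odd dimensions were obtained by him and by Bock under the same assumption. An account of this work is given in~\cite{Z1}. As pointed out in the survey~\cite{Z2}, no classification was known outside these cases.

Torus invariance is a strong restriction. It makes the root spaces eigenspaces of the metric, and Eschenburg's flat planes are built from them. A general quotient metric is invariant only under the right projection $U_R$ of $U$, which may be a circle or the trivial group. For classical groups of rank $n$, the number of parameters then grows like $n^4$ instead of $n^2$, and there need not be any commuting eigenvectors. For some particular actions, all metrics were excluded by Eschenburg, see \cite[Section~4]{Z1}. Quotients of general left-invariant metrics have recently been used as the starting point for positively curved metrics on $S^2\times S^2$ and $S^3\times S^3$, see~\cite{S22,S33}.

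Further metrics on $G\bq U$ were introduced by Wilking~\cite{Wi}. He wrote $M$ as $\Delta G\backslash (G\times G)/U$ and chose a left-invariant metric on each of the two factors. We call the induced metrics {\bf doubled}. They give positive curvature on an open dense set for several infinite series of biquotients, and it is natural to ask whether a better choice of the two factors gives positive curvature everywhere.

In this paper we classify the positively curved even-dimensional biquotients of simple Lie groups with no assumption on the left-invariant metric. We prove that the rank one symmetric spaces, $W^6$, $W^{12}$, $W^{24}$ and $E^6$ are the only ones (Theorem~\ref{main}). The same holds for doubled metrics, except possibly for four quotients of $Sp(3)$, which we leave undecided (Theorem~\ref{main2}). We do not classify biquotients of odd dimension or of non-simple groups.

Let us describe the argument. We look for non-positively curved planes by a variational method: we fix a commuting pair $X$, $Y$ in the Lie algebra and move it by conjugation to a position where the kinetic energy of the momentum $X$ is maximal. The curvature of the corresponding plane in $M$, including the O'Neill term, is then bounded above by a second derivative of the energy. This extends an argument of~\cite{WZ} for an extremal eigenvector of the metric. The gain is that the conjugacy class of the plane is prescribed in advance, so that the left and the right side of the action can be studied separately. It remains to find one conjugacy class which suits both sides. Except for $Sp(3)$, it is given by a pair of strongly orthogonal roots. We use Eschenburg's list of free torus actions, but not his tables of non-abelian groups $U$, whose completeness is questioned in~\cite{Z1}.

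Section~\ref{prelim} contains the notation and a curvature formula. The variational argument is given in Section~\ref{planes}. In Section~\ref{types} it is applied to subgroups of rank one and of corank at most one. The classification is stated and proved in Section~\ref{class}.

\section{Preliminaries and notation}\label{prelim}

Let $G$ be a compact connected Lie group and $\langle\cdot,\cdot\rangle$ an $\Ad_G$-invariant scalar product on its Lie algebra $\mf g$. Orthogonality in $\mf g$ always refers to this product. We write a left-invariant metric as
\[
(V,V')=\langle A^{-1}V,V'\rangle,
\]
where $A$ is symmetric and positive definite, and we speak of the metric $A$. It is called {\bf $L$-invariant}, for a subgroup $L\subset G$, if $A$ commutes with $\Ad_L$.

Let $U\subset G\times G$ be a closed connected subgroup with projections $U_L$, $U_R$. We say that $U$ acts {\bf freely} if every element which has a fixed point acts trivially. Quotient metrics on $M=G\bq U$ are induced by $U_R$-invariant metrics $A$. The map $(g_1,g_2)\mapsto g_1^{-1}g_2$ identifies $\Delta G\backslash(G\times G)/U$ with $M$. Doubled metrics are the quotient metrics of this biquotient of $G\times G$ induced by $A_L\oplus A_R$, where $A_L$ is $U_L$-invariant and $A_R$ is $U_R$-invariant.

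We say that $X\in\mf g$ is {\bf horizontal at $g\in G$} if
\begin{equation}\label{hor}
\langle \Ad_gX,\xi_L\rangle=\langle X,\xi_R\rangle\qquad\text{for all }\ \xi=(\xi_L,\xi_R)\in\mf u.
\end{equation}
This means that the left-invariant field $AX$ is normal to the $U$-orbit at $g$.

For $X,Y\in\mf g$ we put
\[
a=[X,AY],\qquad b=[AX,Y],\qquad C=[AX,AY],\qquad D=C-A(a+b),
\]
\begin{equation}\label{P}
P(X,Y)=\langle a,Aa\rangle+\langle a,Ab\rangle+\langle b,Ab\rangle-\langle a+b,C\rangle-\langle [AX,X],A[AY,Y]\rangle .
\end{equation}
If $A$ is $L$-invariant, then
\begin{equation}\label{ab}
\langle a,\eta\rangle=\langle[\eta,X],AY\rangle=\langle[\eta,AX],Y\rangle=\langle b,\eta\rangle,\qquad \eta\in\mf l .
\end{equation}

The next lemma combines P\"uttmann's curvature formula~\cite{Pu}, written in terms of the inverse metric as in~\cite{HT}, with Eschenburg's computation of the O'Neill term~\cite{E2,Z1}.

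\begin{lemma}\label{curv}
Let $X$, $Y$ be horizontal at $g$ and $a+b\perp\mf u_R$. Then the unnormalized sectional curvature of $M$ on the images of $AX$, $AY$ is
\[
k=P(X,Y)-\tfrac34\,(D^{h},D^{h}),
\]
where $D^h$ is the component of $D$ normal to the $U$-orbit at $g$.
\end{lemma}

\begin{proof}
By P\"uttmann's formula, the curvature of $G$ on $AX$, $AY$ is
\[
k_G=\tfrac12\langle a+b,C\rangle-\tfrac34(C,C)+\tfrac14\langle a-b,A(a-b)\rangle-\langle [AX,X],A[AY,Y]\rangle .
\]
Since $(D,D)=(C,C)-2\langle a+b,C\rangle+\langle a+b,A(a+b)\rangle$, we get $k_G=P-\frac34(D,D)$.

For $\xi\in\mf u$ put $\xi'=\Ad_{g^{-1}}\xi_L$. The 1-form dual to the action field of $\xi$ is $\omega(V)=(V,\xi'-\xi_R)$. The derivative of $\xi'$ along a left-invariant field $V$ is $-[V,\xi']$. Hence
\[
d\omega(AX,AY)=\langle a+b,\xi'\rangle-(C,\xi'-\xi_R)=-(D,\xi'-\xi_R),
\]
where we used $\langle a+b,\xi_R\rangle=0$. So the bracket of horizontal extensions of $AX$, $AY$ has the same vertical part $D^v$ as $D$. O'Neill's formula gives $k=k_G+\frac34(D^v,D^v)$.
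\end{proof}

The vectors $a+b$ and $D$ are skew-symmetric in $X$, $Y$, and $P=k_G+\frac34(D,D)$. Therefore the sign of $P$ depends only on the plane spanned by $X$, $Y$.

A two-dimensional abelian subalgebra of $\mf g$ is called an {\bf abelian plane}, and its $\Ad_G$-conjugacy class is called its {\bf type}. Fix a Cartan subalgebra $\mf t$ and denote by $\tau(x,y)$ the type of the plane spanned by $x,y\in\mf t$. We regard roots as vectors of $\mf t$ and denote by $\mf m_\alpha\subset\mf g$ the real root plane of $\pm\alpha$. Linearly independent roots $\alpha$, $\beta$ are {\bf strongly orthogonal} if $\alpha\pm\beta$ are not roots. In this case $\mf m_\alpha$, $\mf m_\beta$ generate commuting copies of $\mf{su}(2)$, so any non-zero $X\in\mf m_\alpha$, $Y\in\mf m_\beta$ span an abelian plane of type $\tau(\alpha,\beta)$.

For classical groups we use the standard coordinates $\epsilon_i$. The fundamental weights of $\mf{su}(n)$ are denoted by $\omega_l$. For $\mf{sp}(n)$ and for $\mf{so}(N)=\Lambda^2\R^N$, $N\in\{2n,2n+1\}$, we put $\delta=\epsilon_1+\dots+\epsilon_n$. Three types will occur repeatedly:
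\[
\tau_1=\tau(\epsilon_1,\epsilon_2),\qquad \tau_2=\tau(\epsilon_1-\epsilon_2,\epsilon_3),\qquad \tau_3=\tau(\epsilon_1-\epsilon_2,\epsilon_3-\epsilon_4).
\]

\section{Critical planes of a left-invariant metric}\label{planes}

In this section $L\subset G$ is a closed connected subgroup and $A$ is an $L$-invariant metric.

\begin{definition}
An abelian plane with a basis $X$, $Y$ is called {\bf critical} for $(A,L)$ if $a+b\perp\mf l$ and $P(X,Y)\le0$.
\end{definition}

By Lemma~\ref{curv}, if a plane is critical for $(A,U_R)$ and horizontal at some point, then the quotient metric is not positively curved. An abelian plane is clearly critical if
\begin{equation}\label{easy}
[X,AY]=[AX,Y]=[AX,X]=0 .
\end{equation}
For example, every plane in an $A$-invariant abelian subalgebra is critical. For a general metric we need the following identity. When $h=0$ and $X$ is an eigenvector for the largest eigenvalue of $A$, it gives the criterion of \cite[Lemma~1.1\,b)]{WZ}.

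\begin{lemma}\label{second}
Let $X$, $Y$ span an abelian plane and let $h\in\mf l$. Assume that $W=AX+h$ commutes with $X$ and $Y$, and that $h=0$ or $Y\perp\mf l$. Then $a,b\perp\mf l$ and
\[
P(X,Y)=\tfrac12f''(0),\qquad\text{where}\quad f(t)=\langle AX_t,X_t\rangle+2\langle h,X_t\rangle,\quad X_t=\Ad_{\exp(tAY)}X .
\]
In particular, the plane is critical if $f''(0)\le0$.
\end{lemma}

\begin{proof}
We have $b=-[h,Y]\perp\mf l$, and $a\perp\mf l$ by \eqref{ab}. Put $V=AY$. At $t=0$ the first two derivatives of $X_t$ are $-a$ and $-[V,a]$, so
\[
\tfrac12f''(0)=\langle a,Aa\rangle-\langle a,[W,V]\rangle .
\]
Since $\ad_h$ commutes with $A$, we have
\[
Ab=-[h,V],\qquad C=[W,V]+Ab,\qquad A[AX,X]=-A[h,X]=-[h,W].
\]
Substitution into \eqref{P} gives
\[
P-\tfrac12f''(0)=\langle[h,Y],[W,V]\rangle+\langle[h,W],[V,Y]\rangle=\langle h,(\ad_Y\ad_W-\ad_W\ad_Y)V\rangle=0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{conj}
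Let $Z\subset G$ be a closed connected subgroup with $A\mf z=\mf z$. Then every abelian plane in $\mf z$ is $\Ad_Z$-conjugate to a critical plane.
\end{proposition}

\begin{proof}
Choose a basis $X$, $Y$ and conjugate it so that $\langle AX,X\rangle$ is maximal on the orbit $\Ad_ZX$. Then $[X,AX]$ lies in $\mf z$ and is orthogonal to $\mf z$, so it vanishes. Thus $AX$ and $Y$ both belong to the centralizer of $X$ in $\mf z$, which is a compact Lie algebra. Conjugating $Y$ inside this centralizer, we can put it into a maximal abelian subalgebra containing $AX$. Now Lemma~\ref{second} applies with $h=0$. The curve $X_t$ lies in $\Ad_ZX$ because $AY\in\mf z$. Hence $f''(0)\le0$.
\end{proof}

As a first consequence, Eschenburg's rank restriction holds without torus invariance.

\begin{corollary}\label{rank}
Let $G$ be semisimple. If $M=G\bq U$ is even-dimensional and has a positively curved quotient or doubled metric, then $\rk U=\rk G$.
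\end{corollary}

\begin{proof}
Consider a quotient metric first. Let $S$ be a maximal torus of $U$. Choose a maximal torus $T\supset S_R$ of $G$, and $g\in G$ with $gTg^{-1}\supset S_L$. Then $S$ acts on $gT$ with finite stabilizers, so $\rk U\le\rk G$. Also $\rk G-\rk U\equiv\dim M\equiv 0 \pmod 2$.

If the ranks differ, there is a plane $\sigma\subset\mf t$ whose elements satisfy \eqref{hor} for all $\xi\in\mf s$. The Lie algebra of the centralizer $Z$ of $S_R$ is $A$-invariant, so $\Ad_z\sigma$ is critical for some $z\in Z$. For $X\in\sigma$ the linear form
\[
\xi\mapsto\langle\Ad_gX,\xi_L\rangle-\langle\Ad_zX,\xi_R\rangle
\]
on $\mf u$ is $\Ad_S$-invariant and vanishes on $\mf s$. Hence it is zero. So $\Ad_z\sigma$ is horizontal at $gz^{-1}$, a contradiction.

For a doubled metric, apply this to the action of $\Delta G\times U$ on $G\times G$.
\end{proof}

\section{Critical types}\label{types}

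\subsection{A sufficient condition for non-existence of positive curvature}

\begin{definition}
Let $L\subset G$ be a closed connected subgroup. A type $\tau$ is called {\bf $L$-critical} if for every $L$-invariant metric $A$ there is a plane of type $\tau$ which is orthogonal to $\mf l$ and critical for $(A,L)$.
\end{definition}

This property depends only on the conjugacy class of $L$. By Proposition~\ref{conj} with $Z=G$, every type is critical for the trivial group.

\begin{proposition}\label{obstr}
Let $M=G\bq U$ be a biquotient.
\begin{enumerate}\itemsep=0pt
\item[$i)$] If some $U_R$-critical type contains a plane orthogonal to $\mf u_L$, then no quotient metric on $M$ is positively curved.
\item[$ii)$] If some type is both $U_L$-critical and $U_R$-critical, then no quotient metric and no doubled metric on $M$ is positively curved.
\end{enumerate}
\end{proposition}

\begin{proof}
$i)$ There are a critical plane $\sigma\perp\mf u_R$ and $g\in G$ with $\Ad_g\sigma\perp\mf u_L$. By \eqref{hor}, $\sigma$ is horizontal at $g$.

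$ii)$ Quotient metrics are covered by $i)$. For a metric $A_L\oplus A_R$ choose planes $\sigma_R\perp\mf u_R$ and $\sigma_L=\Ad_g\sigma_R\perp\mf u_L$ which are critical for $(A_R,U_R)$ and $(A_L,U_L)$. The plane
\[
\{(-\Ad_gX,X): X\in\sigma_R\}\subset\mf g\oplus\mf g
\]
is horizontal at $(e,g)$ for the action of $\Delta G\times U$. The vector $a+b$ is computed in each factor separately, and $P$ is the sum of the two contributions. So this plane is critical for $(A_L\oplus A_R,U)$.
\end{proof}

\begin{lemma}\label{norm}
To prove that a type is $L$-critical, it suffices to consider metrics with $A\mf l=\mf l$.
\end{lemma}

\begin{proof}
Let $\pi$ be the orthogonal projection onto $\mf l^\perp$, and put $A'=\pi A\pi+(1-\pi)$. The metrics $A$ and $A'$ are $L$-invariant and induce the same metric on $G/L$. Let $X,Y\perp\mf l$ span a plane which is critical for $A'$, and mark the corresponding quantities with primes. We have $AX=A'X+\xi$ and $AY=A'Y+\eta$ with $\xi,\eta\in\mf l$. Hence
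\[
a+b=a'+b'+[X,\eta]+[\xi,Y]\perp\mf l,\qquad C\equiv C'+A'([X,\eta]+[\xi,Y])\pmod{\mf l}.
\]
It follows that $D\equiv D'\pmod{\mf l}$. Lemma~\ref{curv}, applied to $G/L$, now gives $P=P'\le0$.
\end{proof}

\subsection{Subgroups of rank one}

Let $L$ have rank one, and let $u\in\mf t$ span a Cartan subalgebra of $\mf l$. Denote by $Z$ the centralizer of $u$ in $G$ and by $\mf p$ the eigenspace of $-\ad_u^2$ with the largest eigenvalue. Then
\[
[\mf p,\mf p]\subset\mf z,\qquad \mf z\cap u^\perp\subset\mf l^\perp,
\]
and every $L$-invariant metric preserves $\mf z$ and $\mf p$.

\begin{lemma}\label{levi}
$i)$ The type of any plane in $\mf t\cap u^\perp$ is $L$-critical.

$ii)$ Let $X\in\mf p$ and $Y\in\mf z\cap u^\perp$ be non-zero. Assume that $Y$ commutes with the centralizer of $X$ in $\mf p$. Assume also that the orthogonal projection $\Ad_ZX\to\mf l\cap\mf p$ attains the value $0$ and that this value is regular. Then the type of $\spann\{X,Y\}$ is $L$-critical.
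\end{lemma}

The last assumption holds trivially when $L$ is a circle.

\begin{proof}
Part $i)$ follows from Proposition~\ref{conj}, since $\Ad_Z$ preserves $\mf z\cap u^\perp$.

$ii)$ The zero set of the projection is the compact submanifold $\mathcal N=\Ad_ZX\cap\mf l^\perp$. Conjugate the pair $X$, $Y$ by $Z$ so that $X$ maximizes $\langle AX,X\rangle$ on $\mathcal N$. There is a Lagrange multiplier $h\in\mf l\cap\mf p$ such that $X$ is a critical point of
\[
F(X')=\langle AX',X'\rangle+2\langle h,X'\rangle
\]
on the whole orbit $\Ad_ZX$. The Hessian of $F$ is non-positive on $T_X\mathcal N$.

The vector $W=AX+h$ lies in $\mf p$. So $[W,X]$ lies in $\mf z$, and it is orthogonal to $\mf z$ because $X$ is a critical point. Thus $[W,X]=0$, and $[W,Y]=0$ by assumption. Lemma~\ref{second} applies. The curve $X_t$ lies in $\Ad_ZX$, and its initial velocity $-a$ is orthogonal to $\mf l$, hence tangent to $\mathcal N$. Therefore $f''(0)\le0$.
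\end{proof}

\begin{corollary}\label{rankone}
The following types are $L$-critical:
\begin{enumerate}\itemsep=0pt
\item[$a)$] $\tau_3$, if $\mf g=\mf{su}(n)$, $n\ge4$, and $u=\omega_l$, $1\le l\le n/2$;
\item[$b)$] $\tau_1$, if $\mf g=\mf{so}(N)$, $N\ge5$, and $u=\delta$, unless $N=5$ and $\dim L=3$;
\item[$c)$] $\tau_2$, if $\mf g=\mf{so}(7)$ and $u=\epsilon_3$; both $\tau_1$ and $\tau_3$, if $\mf g=\mf{so}(9)$ and $u=\epsilon_4$.
\end{enumerate}
\end{corollary}

\begin{proof}
$a)$ If $l\ge2$ or $n\ge5$, there are two strongly orthogonal roots in $u^\perp$, and Lemma~\ref{levi}\,$i)$ applies. Let $n=4$ and $l=1$. Then $L$ is a circle, since $u$ is not conjugate to $-u$. The space $\mf p$ is the tangent space of $\mathbb CP^3$, so the centralizer in $\mf p$ of a non-zero $X\in\mf p$ is $\R X$. Apply Lemma~\ref{levi}\,$ii)$ to $X\in\mf m_{\epsilon_1-\epsilon_2}$, $Y\in\mf m_{\epsilon_3-\epsilon_4}$.

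$b)$ Here $u=J$ is a complex structure on $\R^{2n}\subset\R^N$ and $\mf z=\mf u(n)$. The space $\mf p$ consists of the elements of $\mf{so}(2n)$ which anticommute with $J$. Let $v$, $Jv$, $w$, $Jw$ be orthonormal with span $E$. Put
\[
X=v\wedge w-Jv\wedge Jw\in\mf p,\qquad 0\ne Y\in\mf{su}(E).
\]
An element of $\mf p$ commuting with $X$ preserves the image $E$ of $X$. Its restriction to $E$ anticommutes with $J$, so it lies in the simple ideal of $\mf{so}(E)$ complementary to $\mf{su}(E)$. Hence it commutes with $Y$. In particular, $X$ and $Y$ span a Cartan subalgebra of $\mf{so}(E)$, which has type $\tau_1$.

If $\dim L=3$, the weights of $\R^N$ show that $\mf l=\spann\{J,J',JJ'\}$, where $J'$ is a complex structure on $\R^{2n}$ anticommuting with $J$. Then $n$ is even, so $n\ge4$. Up to a constant factor, the projection of $X$ to $\mf l\cap\mf p$ has coordinates $\langle J'v,w\rangle$ and $\langle JJ'v,w\rangle$. They vanish for a suitable $w$. Moving $w$ towards $J'v$ and $JJ'v$, we see that $0$ is a regular value.

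$c)$ Here $\mf p=\R^2\wedge\R^{N-2}$. Put $X=x\wedge v+x'\wedge v'$, where $x,x'\in\R^2$ and $v,v'\in\R^{N-2}$ are orthonormal pairs. An element of $\mf p$ commuting with $X$ maps $\ker X$ into $\ker X\cap\R^2=0$. So it commutes with every $Y\in\mf{so}(\ker X)$. A suitable $Y$ gives the type $\tau_2$ for $N=7$ and $\tau_3$ for $N=9$.

If $\dim L=3$, then $\mf l=\mf{so}(\R^2\oplus\R w)$ for a unit vector $w\in\R^{N-2}$. The projection of $X$ has coordinates $\langle v,w\rangle$, $\langle v',w\rangle$, and again $0$ is attained and regular. Finally, the type $\tau_1$ is covered by Lemma~\ref{levi}\,$i)$.
\end{proof}

\subsection{Subgroups of corank at most one}

Now let $L$ have a Cartan subalgebra $\mf t_L$ equal to $\mf t$ or to a hyperplane $\chi^\perp\subset\mf t$. By Lemma~\ref{norm} we assume that $A\mf l=\mf l$.

We call the isotypic components of the real $\mf t_L$-module $\mf g$ {\bf weight spaces}. Each of them is the sum of its intersections with $\mf l$ and $\mf l^\perp$, and both intersections are $A$-invariant. The zero weight space is $\mf t_L\oplus\mf p_0$, where $\mf p_0\perp\mf l$. A root $\alpha$ is called {\bf isolated} if $\mf m_\alpha$ is a weight space. If $\mf t_L=\mf t$, all roots are isolated. If $\mf t_L=\chi^\perp$, then $\alpha$ is isolated exactly when the line $\alpha+\R\chi$ contains neither $0$ nor another root.

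\begin{lemma}\label{roots}
$i)$ If $\alpha$ is isolated, then either $\mf m_\alpha\perp\mf l$, or $\mf m_\alpha\subset\mf l$ and $\alpha\in\mf t_L$.

$ii)$ Let $\alpha$, $\beta$ be strongly orthogonal roots with non-zero restrictions to $\mf t_L$. Assume that $\mf m_\alpha+\mf m_\beta$ is the intersection of $\mf l^\perp$ with a sum of weight spaces. Then $\tau(\alpha,\beta)$ is $L$-critical.
\end{lemma}

\begin{proof}
Part $i)$ holds because $\mf m_\alpha$ is irreducible and $[\mf m_\alpha,\mf m_\alpha]=\R\alpha$.

$ii)$ The operator $A$ preserves $\mf m_\alpha+\mf m_\beta$. Let $B:\mf m_\alpha\to\mf m_\beta$ be its off-diagonal block. By Schur's lemma, the diagonal blocks and $B^*B$ are scalar. Take a non-zero $X\in\mf m_\alpha$ and put $Y=BX$; if $B=0$, take any non-zero $Y\in\mf m_\beta$. Then $\spann\{X,Y\}$ is abelian and $A$-invariant.
\end{proof}

\begin{lemma}\label{orth}
Let $\mf g=\mf{so}(N)$, $N\ge5$, and $\mf t_L=\epsilon_n^\perp$. Then either $\mf l$ is conjugate to the standard subalgebra $\mf{so}(N-1)$, or $\tau_1$ is $L$-critical.
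\end{lemma}

\begin{proof}
Write $\R^N=E_1\oplus\dots\oplus E_{n-1}\oplus V$, where $E_j$ is the plane rotated by $\epsilon_j$ and $\dim V\in\{2,3\}$. Then $\mf p_0=\mf{so}(V)$, and each $E_j\wedge V$ is a weight space.

Let $x$, $x'$ be an orthonormal basis of $E_j$, and suppose that $\mf l$ contains $x\wedge v+x'\wedge v'$ with $v,v'\in V$. Then it also contains $x'\wedge v-x\wedge v'$. The $\mf p_0$-component of the bracket of these two elements is $\pm2\,v\wedge v'$, so $v\wedge v'=0$. It follows that $\mf l\cap(E_j\wedge V)=E_j\wedge v_j$ for some $v_j\in V$, possibly zero. The remaining part of the weight space is
\[
\mf q_j=E_j\wedge V_j,\qquad V_j=V\cap v_j^\perp .
\]
There are three possibilities.

1) Some $V_j$ has dimension $2$. Then $\mf q_j$ is the sum of two strongly orthogonal root planes for the Cartan subalgebra $\mf t_L\oplus\mf{so}(V_j)$. By Lemma~\ref{roots}, the type of the Cartan subalgebras of $\mf{so}(E_j\oplus V_j)$ is $L$-critical. This type is $\tau_1$.

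2) Some $V_j$ has dimension $3$. We use an extremal eigenvector, as in~\cite{WZ}, inside the subalgebra
\[
\mf{so}(5)=\mf{so}(E_j\oplus V)=\R\epsilon_j\oplus\mf q_j\oplus\mf p_0 .
\]
Let $\lambda$ be the largest eigenvalue of $A$ on $\mf q_j\oplus\mf p_0$, with an eigenvector $X$ in one of the two summands. There is $Y\in\mf q_j$, independent of $X$, with $[X,Y]=0$. Indeed, if $X\in\mf q_j$, this holds because the Grassmannian of planes in $\R^5$ has rank two. If $X\in\mf p_0$, take $Y=x\wedge v$ with $0\neq v\in V\cap\ker X$. Now $b=0$, so $a\in\mf{so}(5)\cap\mf l^\perp=\mf q_j\oplus\mf p_0$ by \eqref{ab}. Hence $P=\langle a,Aa\rangle-\lambda\langle a,a\rangle\le0$. The plane is a Cartan subalgebra of $\mf{so}(5)$, so it has type $\tau_1$.

3) All $V_j$ have dimension $1$. Then $\dim V=2$ and all $v_j$ are non-zero. If $i\ne j$ and $\langle v_i,v_j\rangle\ne0$, then $\mf l$ contains $[E_i\wedge v_i,E_j\wedge v_j]=E_i\wedge E_j$. It then contains $E_j\wedge v_i$, so $v_i$ and $v_j$ are proportional. If all $v_j$ are proportional, then $\mf l$ contains the maximal subalgebra $\mf{so}(N-1)$ and is equal to it. Otherwise $v_i\perp v_j$ for some $i$, $j$. Then $\mf q_i=E_i\wedge v_j$ and $\mf q_j=E_j\wedge v_i$ commute and consist of eigenvectors of $A$. A non-zero vector from each gives a critical plane of type $\tau_1$.
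\end{proof}

\section{Even-dimensional biquotients with positive curvature}\label{class}

\subsection{Basic facts about biquotients of maximal rank}\label{facts}

From now on $G$ is simple and simply connected. In view of Corollary~\ref{rank}, we consider free actions with $\rk U=\rk G$. We need two known results. The first is Wallach's classification of the pairs which satisfy his condition~(A).

\begin{proposition}[\cite{Wa}]\label{wallach}
Let $K\subset G$ be a proper closed connected subgroup of maximal rank. Assume that no two roots of $G$ outside the root system of $K$ are strongly orthogonal. Then $G/K$ is diffeomorphic to a compact rank one symmetric space or to $W^6$, $W^{12}$, $W^{24}$.
\end{proposition}

The second is Eschenburg's list of free torus actions, written in terms of Lie algebras.

\begin{proposition}[\cite{E2}, see {\cite[Section~5]{Z1}}]\label{tori}
Let $\rk G\ge2$, and let $S\subset G\times G$ be a torus of dimension $\rk G$ which acts freely and has non-trivial projections to both factors. Up to conjugation in $G\times G$, automorphisms of $G$ and exchange of the factors,
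\[
\mf s=\R\,(u,c\chi)\oplus(\{0\}\times\chi^\perp),\qquad u,\chi\in\mf t,\quad c\in\R,
\]
where one of the following holds:
\begin{enumerate}\itemsep=0pt
\item[$a)$] $G=SU(n)$, $n\ge3$, $\{u,\chi\}=\{\omega_1,\omega_l\}$ with $1\le l\le n/2$, and $c=0$ if and only if $2l=n$;
\item[$b)$] $G=Sp(n)$ or $G=Spin(N)$, $\{u,\chi\}=\{\epsilon_n,\delta\}$, and $c=0$.
\end{enumerate}
For $G=SU(3)$ there is only one such action, and its quotient is $E^6$.
\end{proposition}

Suppose that the maximal torus of $U$ has this form. Then $L=U_L$ has rank one, with Cartan subalgebra $\R u$. Put $K=U_R$, and let $H\subset K$ be the identity component of the kernel of $U\to L$. It is a normal subgroup of $K$ with Cartan subalgebra $\chi^\perp$.

If $c=0$, then $K$ and $H$ have the same rank, so $K=H$ and $U=L\times H$. If $c\ne0$, then $K$ has maximal rank and $U/H$ is a circle. Indeed, otherwise $u$ would be conjugate to $-u$ and $\chi$ to $-\chi$, which is false for $\omega_1$. In both cases $[\mf k,\mf k]\subset\mf h$.

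\begin{lemma}\label{sphere}
If $G/H$ is one of the spheres
\[
SU(n)/SU(n-1),\quad Sp(n)/Sp(n-1),\quad Spin(N)/Spin(N-1),\quad Spin(7)/G_2,\quad Spin(9)/Spin(7),
\]
then $G\bq U$ is diffeomorphic to a complex or quaternionic projective space.
\end{lemma}

\begin{proof}
The group $U/H$ is connected and has rank one. It acts on $G/H$ through $G$ and, if $c\ne0$, through multiplication by complex scalars. So the action is linear, and it is free modulo its kernel. Such an action is a Hopf action.
\end{proof}

\subsection{The main theorems}

We call a biquotient {\bf exceptional} if, up to conjugation and exchange of the two sides, it has the form
\[
L\backslash Sp(3)/H,\qquad L=\{\diag(r,r,r): r\in L'\},\qquad H=\{\diag(p,q,1): p\in Sp(1),\ q\in H'\},
\]
where each of $L'$, $H'$ is $U(1)$ or $Sp(1)$. These four manifolds have dimensions $12$, $14$, $14$ and $16$.

\begin{theorem}\label{main}
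Let $G$ be a compact simple simply connected Lie group with an arbitrary left-invariant metric. Let $U\subset G\times G$ be a closed connected subgroup which acts freely and isometrically. If $M=G\bq U$ has positive even dimension and positive sectional curvature, then $M$ is diffeomorphic to one of the manifolds
\begin{equation}\label{list}
S^{2m},\quad \mathbb CP^m,\quad \mathbb HP^m,\quad \mathbb OP^2,\quad W^6,\quad W^{12},\quad W^{24},\quad E^6 .
\end{equation}
\end{theorem}

All these manifolds do occur, by \cite{Wa} and \cite{E2}.

\begin{theorem}\label{main2}
Let $G$ be a compact simple simply connected Lie group, and let $U\subset G\times G$ be a closed connected subgroup which acts freely. If $M=G\bq U$ has positive even dimension and admits a positively curved doubled metric, then either $M$ is diffeomorphic to one of the manifolds \eqref{list}, or the biquotient is exceptional.
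\end{theorem}

By a theorem of T.~Ochiai and T.~Takahashi~\cite{OT}, the identity component of the isometry group of a left-invariant metric on a compact simple Lie group consists of products of left and right translations. Passing to the identity component of the acting group and to the universal cover of $G$, we obtain from Theorem~\ref{main}

\begin{corollary}
Let a closed group of isometries act freely on a compact connected simple Lie group with a left-invariant metric. If the quotient has positive even dimension and positive sectional curvature, then its universal cover is diffeomorphic to one of the manifolds \eqref{list}.
\end{corollary}

\subsection{Proof of the main theorems}

Both theorems rest on the following statement, which is symmetric in the two sides of the action.

\begin{proposition}\label{key}
Let $U$ act freely on $G$, with $\rk U=\rk G$ and $\dim M>0$. Then $M$ is diffeomorphic to one of the manifolds \eqref{list}, or the biquotient is exceptional, or some type is both $U_L$-critical and $U_R$-critical.
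\end{proposition}

\begin{proof}
If $G=SU(2)$, then $M$ is a simply connected closed surface, so $M=S^2$. Assume that $\rk G\ge2$.

Suppose that $U$ acts on one side, say $U=\{e\}\times K$. If $M$ is not in the list, Proposition~\ref{wallach} gives strongly orthogonal roots $\alpha$, $\beta$ outside the root system of $K$. The type $\tau(\alpha,\beta)$ is $K$-critical by Lemma~\ref{roots}, and it is critical for the trivial group.

For two-sided actions we use Proposition~\ref{tori} and the notation $L$, $K$, $H$ of Section~\ref{facts}. Three low rank cases are included in Case~4 below. The first is $Sp(2)=Spin(5)$, where the two tori differ by exchange of the sides. The second is $SU(4)=Spin(6)$ with $u=\omega_1$, $\chi=\omega_2$. The third is $Spin(8)$, where the two tori differ by an outer automorphism.

\medskip
{\bf Case 1.} $G=SU(n)$, excluding $n=4$, $\chi=\omega_2$.

All roots are isolated for $K$. This is clear if $c\ne0$. If $c=0$, then $n\ge4$ and all coordinates of $\chi$ are non-zero. So $\chi$ is not proportional to a root, and it is proportional to a difference of roots only in the excluded case. Hence $\mf k$ is the sum of its Cartan subalgebra and some root planes. These planes lie in $[\mf k,\mf k]\subset\mf h$, so the roots of $K$ are orthogonal to $\chi$.

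If $\chi=\omega_l$ with $l\ge2$, then $\epsilon_1-\epsilon_n$ and $\epsilon_2-\epsilon_{n-1}$ are not roots of $K$.

If $\chi=\omega_1$, the roots of $K$ define a partition of $\{2,\dots,n\}$. If it has one block, then $H=SU(n-1)$ and Lemma~\ref{sphere} applies. If it has several blocks and $n=3$, then $U$ is a torus and $M=E^6$. If it has several blocks and $n\ge4$, choose distinct $i,j,k\ge2$ with $j$, $k$ in different blocks. Then $\epsilon_1-\epsilon_i$ and $\epsilon_j-\epsilon_k$ are not roots of $K$.

Thus, unless $M$ is in the list, $\tau_3$ is $K$-critical by Lemma~\ref{roots}. It is $L$-critical by Corollary~\ref{rankone}\,$a)$.

\medskip
In the remaining cases $c=0$, so $K=H$.

\medskip
{\bf Case 2.} $G=Sp(n)$, $n\ge3$, $u=\epsilon_n$, $\chi=\delta$.

The roots $2\epsilon_1$, $2\epsilon_2$ are isolated and not orthogonal to $\chi$. So $\tau_1$ is $H$-critical by Lemma~\ref{roots}. It is $L$-critical by Lemma~\ref{levi}\,$i)$.

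\medskip
{\bf Case 3.} $G=Sp(n)$, $n\ge3$, $u=\delta$, $\chi=\epsilon_n$.

Here $\mf p_0=\mf{sp}(1)$ is the last diagonal entry. For $j<n$, the weight space $\mf q_j=\mf m_{\epsilon_j-\epsilon_n}+\mf m_{\epsilon_j+\epsilon_n}$ consists of the matrices $X(q)$, $q\in\mathbb H$, with entries $q$ at $(j,n)$ and $-\bar q$ at $(n,j)$. If $X(q)\in\mf h$, then $X(\mathbf iq)\in\mf h$. The bracket of these two matrices has the $\mf p_0$-component $-2\bar q\,\mathbf i\,q$, so $q=0$. Thus $H\subset Sp(n-1)$, and in the case of equality Lemma~\ref{sphere} applies.

Otherwise, note that the short root planes generate $\mf{sp}(n-1)$ and that its roots are isolated. So we may assume that $\mf m_{\epsilon_1-\epsilon_2}\perp\mf h$.

Let $n\ge4$. Then $\mf m_{\epsilon_1-\epsilon_2}$ consists of eigenvectors of $A$ and commutes with the $A$-invariant space $\mf q_3\perp\mf h$. So $X\in\mf m_{\epsilon_1-\epsilon_2}$ and $Y\in\mf m_{\epsilon_3-\epsilon_n}$ satisfy \eqref{easy}, and $\tau_3$ is $H$-critical. It is $L$-critical by Lemma~\ref{levi}\,$i)$.

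Let $n=3$. Then $H$ is one of the subgroups $T^2$, $U(2)$, $Sp(1)\times U(1)$, $Sp(1)\times Sp(1)$ of $Sp(2)$. For the first two, non-zero vectors of $\mf m_{2\epsilon_1}$ and $\mf m_{2\epsilon_2}$, together with an eigenvector of $A$ in $\mf p_0$, span an $A$-invariant Cartan subalgebra orthogonal to $\mf h$. So every type is $H$-critical, including the $L$-critical type of $\mf t\cap u^\perp$. For the last two the biquotient is exceptional, since the weights of $u$ show that $L$ is conjugate to a group of scalar matrices.

\medskip
{\bf Case 4.} $G=Spin(N)$, $N\ge5$, $u=\delta$, $\chi=\epsilon_n$.

If $N=5$ and $\dim L=3$, then $G/L=Sp(2)/Sp(1)$, and Lemma~\ref{sphere} applies with the sides exchanged. It also applies if $H=Spin(N-1)$. Otherwise $\tau_1$ is $H$-critical by Lemma~\ref{orth} and $L$-critical by Corollary~\ref{rankone}\,$b)$.

\medskip
{\bf Case 5.} $G=Spin(N)$, $N=7$ or $N\ge9$, $u=\epsilon_n$, $\chi=\delta$.

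Let $N\ge10$. A difference of roots has at most four non-zero coordinates, so all roots are isolated. The roots $\epsilon_1+\epsilon_2$, $\epsilon_3+\epsilon_4$ are orthogonal to $u$ and not to $\chi$. The type which they span is $H$-critical by Lemma~\ref{roots} and $L$-critical by Lemma~\ref{levi}\,$i)$.

Let $N=9$. The short roots are isolated and not orthogonal to $\chi$. Hence $\mf h\subset\mf{so}(8)$, and every $H$-invariant metric preserves $\mf{so}(8)$. Take an outer automorphism of $\mf{so}(8)$ which preserves $\mf t$ and carries $\R\delta$ to $\R\epsilon_4$, and apply Lemma~\ref{orth} to the image of $\mf h$. In the first alternative, $H=Spin(7)$ acts on $\R^8$ by the spin representation, and Lemma~\ref{sphere} applies. In the second we get a critical plane in $\mf{so}(8)\cap\mf h^\perp$, and it is also critical in $\mf{so}(9)$. Its type does not depend on the metric and is spanned by two orthogonal long roots. In $\mf{so}(9)$ such a type is $\tau_1$ or $\tau_3$, and both are $L$-critical by Corollary~\ref{rankone}\,$c)$.

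Let $N=7$. For $\{i,j,k\}=\{1,2,3\}$, the sum $\mf m_{\epsilon_k}+\mf m_{\epsilon_i+\epsilon_j}$ is a weight space, and its two roots are strongly orthogonal. If one of these three spaces is orthogonal to $\mf h$, then $\tau_2$ is $H$-critical by Lemma~\ref{roots} and $L$-critical by Corollary~\ref{rankone}\,$c)$. Otherwise the restrictions of $\pm\epsilon_1$, $\pm\epsilon_2$, $\pm\epsilon_3$ to $\delta^\perp$ are roots of $H$. They form a regular hexagon, so $\mf h$ is $\mf{su}(3)$ or $\mf g_2$. They are also weights of $\R^7$, while a representation of $\mf{su}(3)$ which has the roots among its weights has dimension at least $8$. Hence $H=G_2$, and Lemma~\ref{sphere} applies.
\end{proof}

Theorem~\ref{main2} now follows from Corollary~\ref{rank}, Proposition~\ref{key} and Proposition~\ref{obstr}\,$ii)$. The same three statements reduce Theorem~\ref{main} to the following proposition.

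\begin{proposition}
No quotient metric on an exceptional biquotient is positively curved, whichever of the groups $L$, $H$ acts on the right.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{obstr}\,$i)$.

Let $L$ act on the right. The Cartan subalgebra $\mf t\cap\delta^\perp$ of $\mf{su}(3)\subset\mf{sp}(3)$ has an $L$-critical type by Lemma~\ref{levi}\,$i)$. Let $\Pi$ be the matrix of a cyclic permutation of three elements. Then $\Pi-\Pi^{t}$ and $\mathbf i(\Pi+\Pi^{t})$ span another Cartan subalgebra of $\mf{su}(3)$. These matrices have zero diagonal, so they are orthogonal to $\mf h$.

Let $H$ act on the right. Non-zero vectors $X\in\mf m_{\epsilon_1-\epsilon_2}$ and $Y\in\mf p_0$ are orthogonal to $\mf h$ and satisfy \eqref{easy} whenever $A\mf h=\mf h$. So $\tau_2$ is $H$-critical. Put $v=(1,\mathbf i,0)^{t}\in\mathbb C^3$ and $Y'=vv^{t}\,\mathbf j\in\mf{sp}(3)$, and choose a non-zero $X'\in\mf{su}(3)$ with $X'v=0$. Then $X'Y'=Y'X'=0$. The matrix $Y'$ has quaternionic rank one, and the eigenvalues of $X'$ are proportional to $(\mathbf i,-\mathbf i,0)$. So $X'$, $Y'$ span a plane of type $\tau_2$. Since $v^tv=0$, the diagonal entries of each of the two matrices add up to zero. Hence this plane is orthogonal to all scalar matrices, and in particular to $\mf l$.
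\end{proof}

\end{document}
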